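# When does the Reverse Mathematics zoo disappear at the uniform level?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders showed, case by case, that uniform versions of principles from the Reverse Mathematics zoo are equivalent to Kleene's quantifier $\exists^2$. We determine when the strength of a principle forces this collapse, however the principle is worded. Given full second-order induction, it does so exactly when the principle has no model generated by a set $H$ and a uniformly $H$-c.e. sequence. The collapse is forced for every principle implying DNR, COH or SADS, and no extra induction is needed in the first two cases. It is not forced for $\Pi^0_1\mathsf G$ or any of its $\Pi^1_2$ consequences.

## 1. Introduction

In Kohlenbach's base theory $\mathsf{RCA}_0^\omega$ [K], a $\Pi^1_2$ sentence $P\equiv\forall X\exists Y\,\theta(X,Y)$ has a *uniform version*
$$UP\equiv\exists\Phi\,\forall X\,\theta(X,\Phi(X)).$$
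Sanders [S1, S2] found that the zoo "seems to disappear at the uniform level". The uniform zoo principles he examined are all equivalent to
$$(\exists^2)\qquad \exists E\,\forall f\,\big(E(f)=0\leftrightarrow\exists n\,f(n)=0\big).$$

### Previous results

Using Grilliot's trick [G], Kohlenbach [K] showed that a sequentially discontinuous functional yields $(\exists^2)$, and hence so does uniform WKL. Sakamoto and Yamazaki [SY] treated WWKL. Sanders treated DNR, ADS, COH and other combinatorial principles in [S1]. In [S2] he treated
$$\Pi^0_1\mathsf G,\ \mathsf{FIP},\ \text{1-}\mathsf{GEN},\ \mathsf{OPT},\ \mathsf{AMT},\ \mathsf{SADS},\ \mathsf{AST},\ \mathsf{NCS},\ \mathsf{KPT}.$$
There the functional is also required to supply witnesses for the inner number quantifiers.

Each of these results concerns one wording of one principle, and $UP$ depends on the wording. For example, the trivial sentence "for every $X$ there is $Y$ such that $Y(0)=0$ iff $X$ has a zero" has uniform version $(\exists^2)$. The known results therefore transfer only along implications that are "sufficiently uniform" [S1, §3].

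### New results

A *formulation* is a sentence $P\equiv\exists Z\forall X\exists Y\,\theta(Z,X,Y)$ with $\theta$ arithmetical. The $\Pi^1_2$ sentences are the formulations without the parameter $Z$. Put
$$UP\equiv\exists Z\exists\Phi\forall X\,\theta(Z,X,\Phi(X)),\qquad \mathrm{Seq}\,P\equiv\exists Z\,\forall (X_n)\,\exists (Y_n)\,\forall n\,\theta(Z,X_n,Y_n).$$
Let IND be induction for all second-order formulas, and let $\mathsf{RCA}=\mathsf{RCA}_0+\mathsf{IND}$. The following sentence governs the collapse.

> **CE.** There are a set $H$ and an index of an $H$-c.e. set $W$ such that each $A_n=\{\langle i,x\rangle\in W:i<n\}$ exists, and every function is computable from $H\oplus A_n$ for some $n$.

The set $W$ itself need not exist.

**Theorem A (criterion).** For a $\Pi^1_2$ sentence $Q$, the following are equivalent.

1. $\mathsf{RCA}+Q\vdash\neg\mathsf{CE}$.
2. $\mathsf{RCA}_0^\omega+\mathsf{IND}+UP\vdash(\exists^2)$ for every formulation $P$ with $\mathsf{RCA}+P\vdash Q$.
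3. The same holds for every formulation $P$ equivalent to $Q$ over $\mathsf{RCA}_0$.

**Theorem B (collapse).** Let $P$ be any formulation.

1. If $\mathsf{RCA}_0+P$ proves DNR, or proves COH, then $\mathsf{RCA}_0^\omega+UP\vdash(\exists^2)$. Moreover, $\mathsf{RCA}_0^\omega+UP$ has exactly the second-order consequences of $\mathsf{ACA}_0+\mathrm{Seq}\,P$.
2. If $\mathsf{RCA}+P\vdash\mathsf{SADS}$, then $\mathsf{RCA}_0^\omega+\mathsf{IND}+UP\vdash(\exists^2)$.

If $P$ is also a $\Pi^1_2$ theorem of $\mathsf{ACA}_0$, then $UP$ is equivalent to $(\exists^2)$ over the respective base theory.

No uniformity is assumed of the implications. By known implications [DM2], Theorem B covers every formulation of WKL, WWKL, $\mathsf{RT}^2_2$, $\mathsf{SRT}^2_2$, EM, CAC, SCAC and ADS. It also covers the thin set, free set and rainbow Ramsey theorems for pairs.

**Theorem C (survival).** There is an $\omega$-model $\mathfrak M$ of $\mathsf{RCA}_0^\omega+\neg(\exists^2)+\Pi^0_1\mathsf G$ with the following property. Every $\Pi^1_2$ sentence $Q$ true in $\mathfrak M$ is equivalent over $\mathsf{RCA}_0$ to a $\Pi^1_2$ sentence $Q^*$ with $\mathfrak M\models UQ^*$.

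All the principles listed from [S2], except SADS, follow from $\Pi^0_1\mathsf G$ (see [HSS, DM1]; for 1-GEN and KPT use a 1-generic). So SADS is the only one of the nine whose collapse is independent of its wording.

The sentences $Q^*$ are artificial. The next theorem explains why ordinary wordings do collapse.

**Theorem D.**

1. $\mathsf{RCA}_0^\omega$ proves $(\exists^2)\leftrightarrow\exists\Psi\,\forall X\,(\Psi(X)\not\le_TX)$.
2. For each $\Pi^1_2$ sentence $P$, exactly one of the following holds: $P$ has a continuous solution operator on $\mathbb N^{\mathbb N}$, or there is $Z$ such that every $\omega$-model of $\mathsf{RCA}_0^\omega+UP$ containing $Z$ satisfies $(\exists^2)$.

By part 1, $UP$ implies $(\exists^2)$ whenever a total Turing functional provably sends each $X$ to an instance with no $X$-computable solution. Thus the additional witnesses used in [S2] for NCS, hyperimmunity, 1-GEN and $\Pi^0_1\mathsf G$ are not needed to obtain $(\exists^2)$.

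Finally, we determine the ideals that a single functional generates. For $F:\mathbb N^{\mathbb N}\to\mathbb N$, let $\mathrm{sc}(F)$ be the least Turing ideal that contains $n\mapsto F(f_n)$ whenever it contains the sequence $(f_n)$. By Lemma 4.1, this is the least second-order part of an $\omega$-model of $\mathsf{RCA}_0^\omega$ containing the restriction of $F$.

**Theorem E.** The ideals $\mathrm{sc}(F)$ are exactly the countable jump ideals and the Turing ideals satisfying CE.

Our proofs are classical and do not extract terms as [S2] does. We leave open whether IND can be removed from Theorem B(2).

### Sources of the methods

The link between continuous functionals and c.e. degrees comes from the theory of 1-sections for Kleene computability, due to Bergstra [Be] and Normann and Wainer [NW]. Lemma 2.2 is a version of their modulus argument, and the functional in Proposition 5.2 is in Bergstra's style. Section 4 relativises the hereditarily Banach–Mazur functionals (see [L]). Other sources are credited where they are used.

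## 2. Continuity

The theory $\mathsf{RCA}_0^\omega$ has typed $\lambda$-abstraction, primitive recursion with numerical values, quantifier-free induction, extensionality, and quantifier-free choice $\mathsf{QF\text{-}AC}^{1,0}$. We identify sets with characteristic functions. We write $\{e\}^X$ for the $e$-th partial $X$-computable function.

A model of $\mathsf{RCA}_0$ is written $(M,S)$, where $S$ is its collection of functions. An *ideal* is a nonempty subset of $S$ closed under join and Turing reducibility in the sense of $M$. Every ideal satisfies $\mathsf{RCA}_0$. If $Z,\Phi$ witness $UP$, then every ideal containing $Z$ and closed under $\Phi$ satisfies $P$.

In this section we work in $\mathsf{RCA}_0^\omega+\neg(\exists^2)$. The *trace* of $\Phi$ is the function $h(\sigma,n)=\Phi(\sigma0^\omega)(n)$, where $\sigma$ ranges over finite strings.

**Lemma 2.1** (Grilliot, Kohlenbach). For every $F$ of type 2 and every $f$ there is $k$ such that $F(\sigma0^\omega)=F(f)$ for all $\sigma\supseteq f{\restriction}k$.

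*Proof.* Otherwise a search gives functions $f_k\supseteq f{\restriction}k$ with $F(f_k)\ne F(f)$. Given $g$, let $f^g(x)=f_k(x)$ if $g$ has a least zero $k\le x$, and let $f^g(x)=f(x)$ otherwise. Then $g$ has a zero iff $F(f^g)\ne F(f)$. This gives $(\exists^2)$. ∎

A sequence of strings $(\sigma_t)$ *converges to $f$ with modulus $m$* if $f{\restriction}k\subseteq\sigma_t$ whenever $t\ge m(k)$.

**Lemma 2.2.** If $(\sigma_t)$ converges to $f$ with a modulus $m$, there is a function $m^*$ such that $h(\sigma_t,n)=\Phi(f)(n)$ for all $t\ge m^*(n)$.

*Proof.* Call $t$ *$n$-bad* if $h(\sigma_t,n)\ne\Phi(f)(n)$. Let $g_{n,s}$ be $\sigma_t0^\omega$ for the least $n$-bad $t\ge s$, and let it be $f$ if there is no such $t$. This double sequence exists: to compute $g_{n,s}(x)$, search only among $t<m(x+1)$, and output $f(x)$ if the search fails.

There is no $n$-bad $t\ge s$ iff $\Phi(g_{n,s})(n)=\Phi(f)(n)$. This condition is quantifier-free, and it holds for some $s$ by Lemma 2.1. Let $m^*(n)$ be the least such $s$. ∎

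Say that a binary sequence $X$ *codes* $Y$ if it has the form
$$0^{k_0+1}1^{Y(0)+1}0^{k_1+1}1^{Y(1)+1}\cdots.$$

**Lemma 2.3.** For every $\Psi$ of type $1\to1$, some $X$ codes $\Psi(X)$.

*Proof.* Let $\sigma_0$ be empty. Given $\sigma_n$, put $b_n=\Psi(\sigma_n0^\omega)(n)$. Let $\sigma_{n+1}=\sigma_n0^{k+1}1^{b_n+1}$, with $k$ least such that
$$\Psi(\sigma_{n+1}0^\omega){\restriction}(n+1)=\Psi(\sigma_n0^\omega){\restriction}(n+1).$$
Such a $k$ exists by Lemma 2.1 at $\sigma_n0^\omega$. By quantifier-free induction, $\Psi(\sigma_j0^\omega)(n)=b_n$ for all $j\ge n$. Lemma 2.1 at $X=\bigcup_n\sigma_n$ now gives $\Psi(X)(n)=b_n$. ∎

**Proof of Theorem D.** For part 1, $(\exists^2)$ supplies the Turing jump. Conversely, if $(\exists^2)$ fails, Lemma 2.3 gives $X$ with $\Psi(X)\le_TX$.

For part 2 we use the Wadge game of Nobrega and Pauly, as in [Br]. In round $n$, player I plays $f(n)\in\mathbb N$ and player II plays $X(n)\in\{0,1\}$. Player II wins iff $X$ codes some $Y$ with $\theta(f,Y)$. The game is Borel, hence determined.

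A winning strategy for II gives a continuous solution operator. Suppose I has a winning strategy $Z$, and let $f_X$ be its response to $X$. In an $\omega$-model of $UP+\neg(\exists^2)$ containing $Z$, Lemma 2.3 gives $X$ coding $\Phi(f_X)$. This play defeats $Z$, a contradiction.

The alternatives are exclusive. If $C$ codes a continuous solution operator, apply Lemma 4.1 below to the $(C\oplus Z)$-computable functions. This gives a model of $UP+\neg(\exists^2)$ containing $Z$. ∎

## 3. DNR and COH

Call $f$ *$H$-approximable* if some $H$-computable sequence of strings converges to $f$ with a modulus. The modulus must belong to the model, but need not be $H$-computable.

**Lemma 3.1.** In a model of $\mathsf{RCA}_0$, the $H$-approximable functions form an ideal $S_H$. It contains $H$ and every $H$-c.e. set that exists. In a model of $\mathsf{RCA}_0^\omega+\neg(\exists^2)$, it is closed under every $\Phi$ whose trace is $H$-computable.

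*Proof.* Closure under join is clear. Suppose $(\sigma_t)$ converges to $f$ with modulus $m$, and $\{e\}^f$ is total. Running $e$ for $t$ steps with oracle $\sigma_t$ approximates $\{e\}^f$, with a modulus computable from $f\oplus m$. An $H$-c.e. set $A$ is approximated by its enumeration, with a modulus computable from $H\oplus A$. Finally, by Lemma 2.2, the strings $\langle h(\sigma_t,n):n<t\rangle$ converge to $\Phi(f)$ with a modulus. ∎

In the next two lemmas we work in any model of $\mathsf{RCA}_0$. We write $\Sigma_n(H)$ and $\Pi_n(H)$ for the classes of relations on $M$ so definable from $H$ and number parameters.

**Lemma 3.2.** If $\Pi_2(H)\subseteq\Sigma_2(H_1)$ and $\Pi_2(H_1)\subseteq\Sigma_2(H_2)$, then $H_2$ is not $H$-approximable.

*Proof.* Suppose $(\sigma_t)$ is an $H$-computable approximation to $H_2$. Then $\tau\subset H_2$ iff $\exists s\,\forall t\ge s\ \tau\subseteq\sigma_t$. By Kleene's normal form, $\Sigma_1(H_2)\subseteq\Sigma_2(H)$. Hence
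$$\Pi_1(H_2)\subseteq\Pi_2(H)\subseteq\Sigma_2(H_1).$$
Prefixing an existential quantifier gives $\Sigma_2(H_2)\subseteq\Sigma_2(H_1)$. So $\Pi_2(H_1)\subseteq\Sigma_2(H_1)$, which is refuted by diagonalising against a universal formula. ∎

Define an $H$-computable sequence of sets $R^H=(R_e)$ as follows. Let $R_e(y)=\min(1,\{e\}^H(t))$ for the largest $t\le y$ such that $\{e\}^H(t)$ converges within $y$ steps. If there is no such $t$, let $R_e(y)=0$. If $\{e\}^H$ is total, binary and eventually constant, then $R_e$ has the same limit.

The next lemma is a form of the fact that $\Delta^0_2$ cohesive sets are high (Cooper; see [JS]). We give a proof in $\mathsf{RCA}_0$.

**Lemma 3.3.** If $C$ is $H$-approximable and cohesive for $R^H$, then $\Pi_2(H)\subseteq\Sigma_2(H\oplus C)$.

*Proof.* Let $(\sigma_t)$ approximate $C$. Let $\pi(x)\equiv\forall u\exists v\,\psi(x,u,v)$, with $\psi$ bounded. Let $k(x,t)$ be the largest $k\le t$ with $\forall u<k\,\exists v<t\,\psi(x,u,v)$. It is nondecreasing in $t$. It is unbounded if $\pi(x)$ holds, and eventually constant otherwise.

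Let $c(x,t)$ be the least $c\ge k(x,t)$ with $\sigma_t(c)=1$, or $0$ if there is none. The recursion theorem gives a computable function $e(x)$ with
$$\{e(x)\}^H(t)=1-R_{e(x)}(c(x,t))\quad\text{for all }t.$$
We claim that
$$\pi(x)\iff\exists t\ \big(R_{e(x)}\text{ is constant on }C\cap[k(x,t),\infty)\big).$$
The forward direction follows from cohesiveness. If $\pi(x)$ fails, let $k$ be the final value of $k(x,t)$, and let $c=\min(C\cap[k,\infty))$. Then $c(x,t)=c$ for all large $t$. So $R_{e(x)}(y)=1-R_{e(x)}(c)$ for all large $y$. Since $C$ is infinite, the right side fails. The right side is $\Sigma_2(H\oplus C)$, as required. ∎

**Proof of the first assertion of Theorem B(1).** Take a model of $\mathsf{RCA}_0^\omega+\neg(\exists^2)$ in which $Z,\Phi$ witness $UP$. Let $H$ compute $Z$ and the trace $h$. By Lemma 3.1, $S_H\models P$.

Suppose $P$ implies COH. Choose $C_1\in S_H$ cohesive for $R^H$, and put $H_1=H\oplus C_1$. Choose $C_2\in S_H$ cohesive for $R^{H_1}$, and put $H_2=H_1\oplus C_2$. The set $C_2$ is also $H_1$-approximable, so Lemma 3.3 applies twice. Since $H_2\in S_H$, this contradicts Lemma 3.2.

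Suppose $P$ implies DNR. We follow the proof of Arslanov's completeness criterion (see [So]). Let $f\in S_H$ be DNR relative to $H$, with approximation $(\sigma_t)$ and modulus $m$. Choose a computable $g$ such that $\{g(n)\}^H=\sigma_s0^\omega$ if $n$ enters $H'$ at stage $s$. Then $s<m(g(n)+1)$, since otherwise $\{g(n)\}^H(g(n))=f(g(n))$. So $H'$ exists.

Now $\Phi(X)\le_TX\oplus H'$ for every $X$. Indeed, given $n$, use $H'$ to search for $k$ such that $h(\sigma,n)$ has the same value for all $\sigma\supseteq X{\restriction}k$. By Lemma 2.1 the search succeeds, and this value is $\Phi(X)(n)$. Hence the ideal of $H'$-computable functions satisfies $P$. But it contains no function that is DNR relative to $H'$, a contradiction. ∎

## 4. Expanding second-order models

**Lemma 4.1.** Every model $(M,S)$ of $\mathsf{RCA}_0$ is the second-order part of a model $\mathfrak B(S)$ of $\mathsf{RCA}_0^\omega$. Its functionals of types $1\to0$ and $1\to1$ are exactly the maps taking sequences coded in $S$ to sequences coded in $S$.

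*Proof.* For each type $\rho$ we define a set $B_\rho$ and a class of *admissible* sequences $M\to B_\rho$.

- $B_0=M$, and the admissible sequences are the members of $S$.
- $B_{\rho\to\tau}$ consists of the maps $F:B_\rho\to B_\tau$ such that $F\circ a$ is admissible whenever $a$ is.
- A sequence $c:M\to B_{\rho\to\tau}$ is admissible if $n\mapsto c(r(n))(a(n))$ is admissible for all $r\in S$ and all admissible $a$.

By induction on types, constant sequences are admissible, and admissibility is preserved by precomposition with members of $S$. Also $B_1=S$, and the admissible sequences in $B_1$ are those coded in $S$.

We show by induction on terms that, if admissible sequences $\vec a$ are assigned to the free variables of $t$, then the values $t[\vec a(n)]$ exist and form an admissible sequence.

- For application, take $r$ to be the identity.
- For $\lambda y.u$, let $c(n)$ be the map $y\mapsto u[\vec a(n),y]$. For $r\in S$ and admissible $b$, the sequence $c(r(n))(b(n))=u[\vec a(r(n)),b(n)]$ is admissible by induction. Constant $r$ shows that each $c(n)$ belongs to the structure. General $r$ shows that $c$ is admissible.
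- For zero, successor and numerical recursion, use the closure of $S$ under primitive recursion.

Extensionality holds because the objects are actual functions. A quantifier-free formula with parameters defines a set in $S$, so quantifier-free induction holds. If $\forall f\exists n\ t(f,n)=0$, the least-witness map preserves admissibility, because $S$ is closed under total minimisation. This gives $\mathsf{QF\text{-}AC}^{1,0}$. ∎

**The conservation assertion of Theorem B(1).** The theory $\mathsf{RCA}_0^\omega+UP$ proves $\mathrm{Seq}\,P$, and it proves $\mathsf{ACA}_0$ by Section 3.

Conversely, let $(M,S)$ be a countable model of $\mathsf{ACA}_0+\mathrm{Seq}\,P$. List its sequences externally as $(X^j_n)_{n\in M}$ for $j\in\omega$, and choose solution sequences $(Y^j_n)_{n\in M}$ in $S$. Put $\Phi(X)=Y^j_n$, where first $j$ and then $n$ is least with $X=X^j_n$. The image of the $j$-th sequence is arithmetically definable from the first $j+1$ pairs of sequences. So $\Phi\in\mathfrak B(S)$, and $\mathfrak B(S)\models UP$. ∎

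**The last sentence of Theorem B.** We recall the standard argument that $(\exists^2)$ implies $UP$ when $P$ is a $\Pi^1_2$ theorem of $\mathsf{ACA}_0$.

For some standard $k$, $\mathsf{ACA}_0$ proves that each $X$ has a solution computable from $X^{(k)}$. Otherwise compactness gives a model of $\mathsf{ACA}_0$ with an $X$ that has no solution computable from any standard jump of $X$. These jumps generate an ideal satisfying $\mathsf{ACA}_0+\neg P$, which is impossible.

Given $(\exists^2)$, the $k$-th jump is a functional and arithmetical formulas are equivalent to quantifier-free ones. So $\mathsf{QF\text{-}AC}^{1,0}$ selects and evaluates an index of a solution. ∎

## 5. The criterion

**Proposition 5.1.** In a model of $\mathsf{RCA}_0^\omega+\mathsf{IND}+\neg(\exists^2)$, for all $Z$ and $\Phi$ there is an ideal that contains $Z$, is closed under $\Phi$, and satisfies $\mathsf{RCA}+\mathsf{CE}$.

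*Proof.* Let $H$ compute $Z$ and the trace $h$. From an index of an $H$-c.e. set $A$ and a number $i$, we compute an index of an $H$-c.e. set $V=V(A,i)$ with the following property.

> $(*)$ If $A$ exists, then $V$ exists. If also $f=\{i\}^{H\oplus A}$ is total, then $\Phi(f)\le_TH\oplus A\oplus V$.

The essential point is that $V$ exists even when $f$ is partial.

Let $\sigma_t$ be the longest string of length at most $t$ computed by $i$ in $t$ steps from $H\oplus A[t]$. Here $A[t]$ is the part of $A$ enumerated by stage $t$. For $t\ge s$, say that $(n,s)$ *survives to $t$* if $|\sigma_s|\ge n$ and $A[t]$ agrees with $A[s]$ below the use of the computation of $\sigma_s{\restriction}n$. The oracle $H\oplus A$ decides whether $(n,s)$ survives forever. Put
$$V=\{(n,s):\exists t>s\ \big((n,s)\text{ survives to }t\ \text{ and }\ h(\sigma_t,n)\ne h(\sigma_s,n)\big)\}.$$

*Case 1: $f$ is total.* For each $n$ some $(n,s)$ survives forever. So $(\sigma_t)$ converges to $f$ with a modulus. Take $m^*$ from Lemma 2.2. If $(n,s)\in V$, it has a witness $t\le\max(s,m^*(n))$. Hence $V$ exists.

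To compute $\Phi(f)(n)$, search for $s$ such that $(n,s)$ survives forever and $(n,s)\notin V$. Every sufficiently large $s$ qualifies. For any $s$ that qualifies, $h(\sigma_s,n)=\Phi(f)(n)$.

*Case 2: $f$ first diverges at $k$.* For $n>k$, no $(n,s)$ survives forever. So $H$ finds a stage to which it does not survive, and decides whether $(n,s)\in V$.

For $n\le k$, the pair $(n,s)$ survives forever for all large $s$. For such $s$, we have $(n,s)\notin V$ iff $h(\sigma_t,n)$ is constant for $t\ge s$. Thus each of these finitely many rows of $V$ is finite or cofinite. By IND, $V$ is $H$-computable. This proves $(*)$.

Define an index for $W$ by recursion on columns. If $n=\langle j,i\rangle$, so that $j\le n$, let the $n$-th column be $V(A_j,i)$, where $A_j$ consists of the first $j$ columns. By $(*)$ and IND, every $A_n$ exists. The induction formula mentions $H$ but not $\Phi$.

The ideal generated by the sets $H\oplus A_n$ satisfies CE and is closed under $\Phi$ by $(*)$. It is second-order definable, so it inherits IND. ∎

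For the converse, fix $H$ and an index of an $H$-c.e. set $W$. Call $X$ *$n$-large* if, for all $e\le n$ and all $k$,
$$\{e\}^H(0),\dots,\{e\}^H(k)\text{ all converge}\ \Longrightarrow\ \{e\}^H(k)\le X(k).$$
This is a $\Pi_1(H\oplus X)$ condition. Say that $X$ *looks $n$-large at $s$* if no counterexample has been found by stage $s$.

**Proposition 5.2.** Let $(M,S)\models\mathsf{RCA}+\mathsf{CE}$.

1. The witnesses $H,W$ for CE can be chosen so that no member of $S$ dominates all total $H$-computable functions.
2. For any such witnesses and every $n$, there is an $H$-computable $n$-large function. Moreover, there is $\Phi\in\mathfrak B(S)$ such that the first $n$ columns of $\Phi(X)$ form $A_n$ whenever $X$ is $n$-large.

*Proof.* (1) Suppose $d$ dominates all total $H$-computable functions. For bounded $\psi$ with parameter $H$,
$$\forall u\exists v\,\psi\iff\exists b\,\forall u\,\exists v\le b+d(u)\ \psi.$$
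So $\Pi_2(H)\subseteq\Sigma_2(H_1)$, where $H_1$ is the join of $H$ and the graph of $d$. The pair $H_1,W$ also witnesses CE. If some function dominated all total $H_1$-computable functions, we would likewise obtain $H_2$ with $\Pi_2(H_1)\subseteq\Sigma_2(H_2)$. But $S=S_H$ by CE and Lemma 3.1, contradicting Lemma 3.2.

(2) Restrict $\{e\}^H$ to its maximal initial segment of convergence, and extend by zeros if that segment is finite. The result is $H$-computable. Taking maxima and using IND gives an $H$-computable $n$-large function for every $n$.

Define
$$\Phi(X)=\{\langle n,x\rangle:\langle n,x\rangle\text{ enters }W\text{ at a stage at which }X\text{ looks }n\text{-large}\}.$$
This has the required values on $n$-large functions. It remains to show that $\Phi$ preserves sequences.

Let $(X_j)\in S$, and put $d(k)=\max_{j\le k}X_j(k)$. Some total $\{e\}^H$ exceeds $d$ at unboundedly many arguments. So no $X_j$ is $e$-large. We decide whether $\langle n,x\rangle\in\Phi(X_j)$ as follows.

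- If $n\ge e$, find a stage at which $X_j$ no longer looks $e$-large, and inspect the earlier stages.
- If $n<e$, ask $A_e$ whether $\langle n,x\rangle\in W$. If so, find and inspect its stage of entry.

Thus $(\Phi(X_j))_j$ is computable from $H\oplus A_e\oplus(X_j)_j$, and belongs to $S$. ∎

**Proof of Theorem A.** For (1)⇒(2), take a model of $\mathsf{RCA}_0^\omega+\mathsf{IND}+UP+\neg(\exists^2)$. Proposition 5.1 gives a model of $\mathsf{RCA}+P+\mathsf{CE}$. It satisfies $Q$, contrary to (1). The implication (2)⇒(3) is trivial.

For (3)⇒(1), write $Q\equiv\forall X\exists Y\,\theta(X,Y)$. Let $Z$ code a set $H$ and an index of an $H$-c.e. set $W$. Let $\theta^*(Z,X,Y)$ be the conjunction of the following statements.

- (a) For every $n$, some $H$-computable function is $n$-large.
- (b) For every $n$, if $X$ is $n$-large, then the first $n$ columns of $Y$ form $A_n$.
- (c) $X$ is computable from some $H\oplus A_n$.
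- (d) $Q$ holds when its function quantifiers range over the functions computable from some $H\oplus A_n$.

We quantify over indices and replace $A_n$ by its $\Sigma_1(H)$ definition. This makes $\theta^*$ arithmetical.

The theory $\mathsf{RCA}_0$ proves that $\exists Z\forall X\exists Y\,\theta^*$ implies $Q$. Indeed, (a) and (b) show that every $A_n$ exists. By (c), the quantifiers in (d) then range over exactly the functions of the model. It follows that
$$Q^*\equiv\exists Z\,\forall X_0,X_1\,\exists Y\,\big(\theta(X_0,Y)\vee\theta^*(Z,X_1,Y)\big)$$
is equivalent to $Q$ over $\mathsf{RCA}_0$.

If (1) fails, take $(M,S)\models\mathsf{RCA}+Q+\mathsf{CE}$. Take $H,W,\Phi$ from Proposition 5.2. The map $(X_0,X_1)\mapsto\Phi(X_1)$ witnesses $UQ^*$ in $\mathfrak B(S)$, and this model satisfies IND. Finally, CE refutes $\mathsf{ACA}_0$, since together they would give $H''\le_TH\oplus A_n\le_TH'$. So $(\exists^2)$ fails in $\mathfrak B(S)$, and (3) fails. ∎

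**Proof of Theorem E.** The ideal $S=\mathrm{sc}(F)$ is countable. If it is not a jump ideal, then $\mathfrak B(S)\models\neg(\exists^2)$. Apply Proposition 5.1 to the functional $(f_n)\mapsto(F(f_n))$. By minimality the resulting ideal is $S$, so $S\models\mathsf{CE}$.

Conversely, suppose $S\models\mathsf{CE}$, and take $H,\Phi$ from Proposition 5.2. Put $F(\langle n\rangle^\frown X)=(H\oplus\Phi(X))(n)$ for $X\in S$, and let $F=0$ elsewhere. Then $\mathrm{sc}(F)\subseteq S$. Also, $\mathrm{sc}(F)$ contains $H$, hence an $n$-large function for every $n$, and hence every $A_n$. So $\mathrm{sc}(F)=S$.

If $S$ is a countable jump ideal, choose a cofinal chain $\emptyset=X_0<_TX_1<_T\cdots$ in $S$. Put $F(\langle n\rangle^\frown X_k)=X_{k+1}(n)$, and let $F=0$ elsewhere. Then $S\subseteq\mathrm{sc}(F)$. An $X_k$-computable sequence has no term $\langle n\rangle^\frown X_l$ with $l>k$. Its sequence of $F$-values is therefore computable from $X_k'\oplus X_{k+1}$. So $\mathrm{sc}(F)=S$. ∎

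## 6. SADS

SADS states that every linear order of type $\omega+\omega^*$ has an infinite ascending or descending sequence. Tennenbaum and Denisov constructed a computable instance with no computable solution. Patey [P] showed that no low$_2$ degree computes solutions to all computable instances. We show that no incomplete c.e. degree does, in the following stronger form.

**Theorem 6.1** ($\mathsf{RCA}$). Let $(A_n)$ be uniformly $H$-c.e., with $H'\not\le_TH\oplus A_n$ for every $n$. There is an $H$-computable linear order of type $\omega+\omega^*$ with no infinite ascending or descending sequence computable from any $H\oplus A_n$.

*Proof.* We suppress $H$ and write $K=H'$. All inductions below are arithmetical.

At the start of stage $s$, the numbers below $s$ are linearly ordered and coloured $0$ or $1$. Those of colour $0$ form an initial segment of the order. Colours may change during the stage. At its end we insert $s$ between the two colour classes and give it colour $0$.

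We meet the following requirements, for $j=(n,e,c)$ with $c\in\{0,1\}$.

> $R_j$: If $\Gamma=\{e\}^{A_n}$ is total and $\Gamma(x)\ge x$ for all $x$, then some value of $\Gamma$ has final colour $c$.

**Construction.** The nodes are the finite sequences of numbers, with smaller entries lying to the left. A node of length $j$ works for $R_j$.

A node has a possibly empty list of *slots*, numbered consecutively from $0$. The *threshold* of a slot is the stage at which it was opened. A slot with threshold $r$ is empty when opened, and may later be filled with a computation of $\Gamma(r)$. To *initialise* a node is to delete its slots.

A filled slot $m$ of $\alpha$ is *spoiled* if $A_n$ has changed below the use of its computation. It is *due* at stage $s$ if $m\in K[s]$ and $\alpha$ has never fired a slot numbered $m$.

At stage $s$ we visit $s$ nodes, beginning with the root. A visited node $\alpha$ performs the first applicable action, if any.

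1. If it has no slots, it opens slot $0$.
2. If some slot is spoiled or due, it takes the least such $m$ and deletes all later slots. If slot $m$ is spoiled, it is emptied. Otherwise it *fires*: all numbers in $[r,s)$ get colour $c$, where $r$ is its threshold, and all nodes $\beta\supseteq\alpha^\frown m$ are initialised.
3. Suppose its last slot is empty and has threshold $r$, and $\Gamma(r)$ currently converges to a value in $[r,s)$. Then it fills that slot with this computation and opens the next slot.

The *outcome* is the number $l$ of the last slot after this action. We initialise all nodes $\beta\supseteq\alpha^\frown l'$ with $l'>l$, and visit $\alpha^\frown l$ next.

**Claim 1.** *After a slot with threshold $r$ fires and the resulting initialisations are made, every remaining slot has threshold at most $r$.*

Let slot $m$ of $\alpha$ fire. The remaining slots belong to $\alpha$, to nodes left of $\alpha^\frown m$, or to predecessors of $\alpha$.

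- The slots of $\alpha$ are numbered in order of opening, and $m$ is now the last.
- A visit to a node left of $\alpha^\frown m$ leaves $\alpha$ without slot $m$. So no such visit has occurred since stage $r$.
- If $\beta^\frown k\subseteq\alpha$, then the last slot of $\beta$ is $k$. Just before opening this slot, $\beta$ either had no slots or had most recent outcome $k-1$. In both cases $\alpha$ had no slots. So $\alpha$ opened its present slot $m$ at that stage or later.

This proves the claim.

Consequently, while a slot with threshold $r$ exists, no number below $r$ changes colour. Every number inserted during that time lies between the two colour classes of $[0,r)$. Firing the slot therefore keeps colour $0$ an initial segment, and the order is well defined.

Only finitely many slots ever have threshold at most $x$, and each fires at most once. So each $x$ has a final colour. If this is $0$, then $x$ has finitely many predecessors. If it is $1$, then $x$ has finitely many successors.

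**Claim 2.** *If $\alpha$ is visited infinitely often and initialised finitely often, then some outcome of $\alpha$ occurs infinitely often.*

Suppose instead that its outcomes tend to infinity. Then each slot is eventually permanently filled, necessarily with a correct computation. Given $m$, use $A_n$ to find a stage $s$, after the last initialisation of $\alpha$, at whose end slots $0,\dots,m$ hold correct computations.

Suppose $m\in K\setminus K[s]$. These slots are never spoiled, and slot $m$ becomes due unless an earlier one fires first. So one of them fires. From then on the last slot is always filled, and $\alpha$ never opens another. Its outcomes are then bounded by $m$, a contradiction.

Hence $m\in K$ iff $m\in K[s]$. This gives $K\le_TA_n$, contrary to the hypothesis, and proves the claim.

If $m$ is the least outcome of $\alpha$ occurring infinitely often, then $\alpha^\frown m$ is also visited infinitely often and initialised finitely often. By induction there is such a node of every length.

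**Claim 3.** *Every $R_j$ is met.*

Take such a node $\alpha$ of length $j$, with least recurring outcome $m$. Eventually slot $m$ is never deleted. Let $r$ be its threshold. If $\Gamma$ satisfies the hypothesis of $R_j$, this slot is eventually permanently filled with the true computation of $\Gamma(r)$.

Filling it opens slot $m+1$. Since outcome $m$ recurs, slot $m$ must fire at a later stage $s$. This gives $\Gamma(r)$ colour $c$.

Slot $m$ never fires again. A later firing of any other slot listed in the proof of Claim 1 would entail the deletion of slot $m$. So every later firing has threshold at least $s>\Gamma(r)$. Thus $\Gamma(r)$ keeps colour $c$, proving the claim.

It follows that every infinite $A_n$-c.e. set contains numbers of both final colours. In particular both colours occur infinitely often, so the order has type $\omega+\omega^*$. All terms of an infinite ascending sequence have final colour $0$, and all terms of an infinite descending sequence have final colour $1$. So no $A_n$ computes such a sequence. ∎

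**Proof of Theorem B(2).** By Theorem A it suffices to refute SADS in $\mathsf{RCA}+\mathsf{CE}$. If no $H\oplus A_n$ computes $H'$, apply Theorem 6.1. Otherwise $H'$ exists and computes every function. In that case apply Theorem 6.1 relative to $H'$, with all the sets $A_n$ empty. ∎

## 7. A model of $\Pi^0_1\mathsf G+\mathsf{CE}$

The principle $\Pi^0_1\mathsf G$ states that, for uniformly $\Pi^0_1$ dense sets $D_i\subseteq2^{<\mathbb N}$, some $G$ has an initial segment in every $D_i$. In this section we work over the standard natural numbers.

We need a uniform form of the jump inversion theorem of Sacks and Robinson (see [So, Ch. VIII]). We include the usual true-stages proof to make the uniformity explicit.

**Lemma 7.1.** From indices of a $Z$-c.e. set $D$ and a $\Sigma_2(Z)$ set $T$, one can compute an index of a $Z$-c.e. set $A\ge_TD$ such that $(Z\oplus A)'\equiv_T(Z\oplus D)'\oplus T$.

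*Proof.* Suppress $Z$. Effectively choose a c.e. set $B$ whose column $0$ is $D$. Its column $y+1$ is a finite initial segment of $\mathbb N$ if $y\in T$, and is $\mathbb N$ otherwise.

We enumerate $A\subseteq B$. Let $a_s$ be the least number entering $A$ at stage $s$, or $s$ if there is none. A stage-$s$ computation of $\{e\}^A(e)$ is *good* if its use is at most $a_s$. Let $r(e,s)$ be this use if there is a good computation, and $0$ otherwise. At stage $s+1$, enumerate each $x\in B[s+1]$ that lies in a column $y$ and satisfies $x\ge r(e,s)$ for all $e<y$.

There are infinitely many *true* stages, at which $A[s]{\restriction}a_s=A{\restriction}a_s$. Good computations at true stages are correct. Let $u_e$ be the true use if $e\in A'$, and $0$ otherwise. Then $r(e,s)=u_e$ at all large true stages. Hence $A$ and $B$ agree in column $y$ on all numbers at least $\max_{e<y}u_e$. It follows that $D\le_TA$ and, by the limit lemma, $T\le_TA'$.

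Conversely, using $D'\oplus T$, we recursively compute $A'(e)$ and a $D$-index for columns $0,\dots,e$ of $A$. Column $0$ is $D$.

We have $e\in A'$ iff at some stage there is a good computation below whose use columns $0,\dots,e$ have settled. Indeed, such a computation remains good forever, since it restrains all later columns. Given the $D$-index, $D'$ decides this condition. It also finds $u_e$ and a stage after which $r(e,s)\ge u_e$.

After the stages found for all $i\le e$, no number below $\max_{i\le e}u_i$ enters column $e+1$. From that bound on, the column agrees with $B$. So $D'\oplus T$ finds an index for this column too. ∎

**Lemma 7.2.** There is a uniformly c.e. chain $B_0\le_TB_1\le_T\cdots$ whose double jumps are strictly increasing.

*Proof.* The relativised Friedberg–Muchnik construction gives uniformly $\emptyset''$-c.e. sets $C_n$ with $C_n\not\le_T\emptyset''\oplus\bigoplus_{i<n}C_i$. Iterate Lemma 7.1 with $Z=\emptyset'$. This gives a uniformly $\emptyset'$-c.e. chain $(E_n)$ with
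$$(\emptyset'\oplus E_n)'\equiv_T\emptyset''\oplus\bigoplus_{i\le n}C_i.$$
Iterate it again with $Z=\emptyset$. This gives a uniformly c.e. chain $(B_n)$ with $B_n'\equiv_T\emptyset'\oplus E_n$. ∎

Let $S$ be the ideal generated by this chain. The argument below from escaping functions to generics is known; see Conidis [C] and [HSS].

**Lemma 7.3.** $S\models\Pi^0_1\mathsf G$, and no member of $S$ dominates all computable functions.

*Proof.* By Martin's domination theorem, if $f$ dominates all $B$-computable functions, then $B''\le_T(B\oplus f)'$.

No $B_n$ is high, since otherwise $B_{n+1}''\le_T\emptyset'''\equiv_TB_n''$. This gives the second assertion. Also, no $f\le_TB_n'$ dominates all $B_{n+1}$-computable functions. Otherwise $B_{n+1}\oplus f\le_TB_n'$ would give $B_{n+1}''\le_TB_n''$.

Let the sets $D_i$ be dense and uniformly $\Pi_1(X)$, with $X\in S$. Let $D_{i,s}$ be their decreasing $X$-computable approximations. Let $\tau(i,\sigma,s)$ be the length-lexicographically least $\tau\supseteq\sigma$ in $D_{i,s}$. Once this string belongs to $D_i$, it never changes.

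Let $f(n)$ be the least $s$ such that $\tau(i,\sigma,s)\in D_i$ for all $i,|\sigma|\le n$. Then $f\le_TX'$. So there is a nondecreasing $g\in S$ with $g(n)\ge f(n)$ infinitely often.

Define $G\le_TX\oplus g$ as follows. Given $G{\restriction}n$, take the least $i\le n$ such that no initial segment of $G{\restriction}n$ lies in $D_{i,g(n)}$. Let $G(n)$ be the next bit of $\tau(i,G{\restriction}n,g(n))$. If there is no such $i$, put $G(n)=0$.

Suppose $i$ is least such that $G$ misses $D_i$. Choose $n\ge i$ such that $g(n)\ge f(n)$ and $G{\restriction}n$ has an initial segment in each $D_j$ with $j<i$.

No initial segment $\rho$ of $G{\restriction}n$ lies in $D_{i,g(n)}$, since otherwise $\rho=\tau(i,\rho,g(n))\in D_i$. The string $\tau=\tau(i,G{\restriction}n,g(n))$ lies in $D_i$. By minimality, no proper initial segment of $\tau$ lies in $D_{i,g(n)}$. So at steps $n,\dots,|\tau|-1$ the construction selects $i$ and follows $\tau$. Hence $\tau\subset G$, a contradiction. ∎

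**Proof of Theorem C.** Let $\mathfrak M=\mathfrak B(S)$. The ideal $S$ satisfies CE with $H=\emptyset$ and $W=\bigoplus_nB_n$, so $(\exists^2)$ fails in $\mathfrak M$. By Lemma 7.3, $\mathfrak M\models\Pi^0_1\mathsf G$, and Proposition 5.2(2) applies to these witnesses.

Given a $\Pi^1_2$ sentence $Q$ true in $S$, form $Q^*$ as in the proof of Theorem A. Replace the parameter $Z$ by $H=\emptyset$ and a numeral for an index of $W$. Then $Q^*$ is $\Pi^1_2$ and is equivalent to $Q$ over $\mathsf{RCA}_0$. The functional from Proposition 5.2 witnesses $UQ^*$ in $\mathfrak M$. ∎
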